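\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\e{\mathrm{e}}
\newcommand\BR{\mathbb{R}}
\newcommand\BH{\mathbb{H}}
\newcommand\BT{\mathbb{T}}
\newcommand\cA{\mathscr{A}}
\newcommand\cB{\mathscr{B}}
\newcommand\cD{\mathscr{D}}
\newcommand\cG{\mathscr{G}}
\newcommand\cH{\mathscr{H}}
\newcommand\cK{\mathscr{K}}
\newcommand\cL{\mathscr{L}}
\newcommand\cM{\mathscr{M}}
\newcommand\cN{\mathscr{N}}
\newcommand\cP{\mathscr{P}}
\newcommand\cR{\mathscr{R}}
\newcommand\fX{\mathfrak{X}}
\newcommand\frh{\mathfrak{h}}
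\newcommand\HR{H^1_{\cR}}
\newcommand\HH{H^1_{\cH}}
\newcommand\HP{H^1_{\cP}}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\vep{\varepsilon}

\begin{document}

\title[Hardy spaces on manifolds with spectral gap]{The Riesz, heat and Poisson Hardy spaces on manifolds with spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martini, Meda, Vallarino and Veronelli showed that, on a Damek--Ricci space, the Hardy spaces $\HR$, $\HH$ and $\HP$ defined by the Riesz transform and by the heat and Poisson maximal operators are pairwise distinct. We prove this on every complete manifold with positive Cheeger constant and at most exponential volume growth, hence on every complete manifold with spectral gap and Ricci curvature bounded from below. More precisely, $\HH\subsetneq\HP$ and $\HH\not\subseteq\HR$.

The inclusion $\HR\subseteq\HH$, instead, depends on the manifold. It fails on all symmetric spaces of the noncompact type and on $\BR\times\BH^d$, but it holds for arbitrarily small perturbations of the latter.

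We also answer a question of the same authors by finding the exact range in which a weighted heat Hardy space on a Damek--Ricci space is contained in their space $\fX^\ga$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the relative position of three analogues of $H^1(\BR^n)$ on a large class of nondoubling manifolds.

Let $M$ be a complete connected noncompact Riemannian manifold, with Riemannian measure $\mu$ and nonnegative Laplace--Beltrami operator $\cL$. Write $\cH_t=\e^{-t\cL}$, $\cP_t=\e^{-t\cL^{1/2}}$, $\cR=\nabla\cL^{-1/2}$ and, for $c\in\BR$,
\[
\cH^c_*f=\sup_{t>0}\,\langle t\rangle^c|\cH_tf|,\qquad
\cP^c_*f=\sup_{t>0}\,\langle t\rangle^c|\cP_tf|,\qquad \langle t\rangle=\max\{1,t\}.
\]
The spaces to be compared are
\begin{enumerate}
\item the \emph{Riesz--Hardy space} $\HR(M)=\{f\in L^1(M):|\cR f|\in L^1(M)\}$;
\item the \emph{heat Hardy spaces} $H^1_{\cH,c}(M)=\{f\in L^1(M):\cH^c_*f\in L^1(M)\}$;
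\item the \emph{Poisson Hardy spaces} $H^1_{\cP,c}(M)=\{f\in L^1(M):\cP^c_*f\in L^1(M)\}$.
\end{enumerate}
The index $c$ is omitted when $c=0$. On $\BR^n$ one has $\HR=\HH=\HP$ \cite{FS}. The second equality persists under doubling and suitable Gaussian bounds \cite{DKKP}.

Let $\cM$ be the class of manifolds with Ricci curvature bounded from below, positive injectivity radius and spectral gap. Martini, Meda, Vallarino and Veronelli \cite{MMVV} proved that $\HR(M)\subsetneq\HP(M)$ for all $M\in\cM$; on symmetric spaces the inclusion is due to Anker \cite{A}. For a Damek--Ricci space $S$ they also proved, by spherical analysis, that $\HH(S)\subsetneq\HP(S)$ and $\HR(S)\not\subseteq\HH(S)$. Thus the three spaces on $S$ are pairwise distinct \cite[Corollary~4.9]{MMVV}, and they suggested that this should hold on more general manifolds. Discrete counterparts are in \cite{CM}. Recent work on Poisson maximal and square functions without doubling includes \cite{CLY,LLL,Mei}, but we know of no result separating $\HH(M)$ from either of the other two spaces for a general $M\in\cM$.

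We consider the class $\cN$ of manifolds satisfying
\begin{align}
\|u\|_1&\leq C\,\||\nabla u|\|_1\qquad\forall u\in C_c^\infty(M),\tag{C}\label{C}\\
\mu(B_r(o))&\leq \e^{\beta r}\qquad\forall r\geq1,\tag{V}\label{V}
\end{align}
for some $o\in M$ and $C,\beta>0$. By Buser's inequality \cite{Bu} and volume comparison, $\cN$ contains every manifold with spectral gap and Ricci curvature bounded from below. In particular $\cM\subseteq\cN$. Our first main result, Theorem~\ref{t: main}, is that
\[
\HH(M)\subsetneq\HP(M)\quad\text{and}\quad\HH(M)\not\subseteq\HR(M)\qquad\forall M\in\cN.
\]
Hence \emph{the three spaces are pairwise distinct on every manifold in $\cN$}. The second relation is not decided in \cite{MMVV}, even for Damek--Ricci spaces.

For $M\in\cM$ this settles five of the six possible inclusions. One might expect the sixth, $\HR(M)\subseteq\HH(M)$, to fail always, as it does on $S$. Our second main result, Theorem~\ref{t: sixth}, disproves this. The inclusion fails on every symmetric space of the noncompact type and on $\BR\times\BH^d$, where $\BH^d$ is the hyperbolic space. However, there are arbitrarily small perturbations $M_\vep\in\cM$ of $\BR\times\BH^d$ with
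\[
\HR(M_\vep)\subsetneq\HH(M_\vep)\subsetneq\HP(M_\vep).
\]

Our third result concerns the spaces $\fX^\ga(M)=(\cL(1+\cL)^{-1})^\ga\,\frh^1(M)$, $\ga>0$, of \cite{MaMV}. Here $M\in\cM$ and $\frh^1(M)$ is the local Hardy space. In \cite[Remark~4.6]{MMVV} it is observed that $H^1_{\cH,c}(S)\subseteq\fX^\ga(S)$ for $c>\ga$, and it is asked whether this range is sharp. Theorem~\ref{t: DR} shows that
\[
H^1_{\cH,c}(S)\subseteq\fX^\ga(S)\quad\Longleftrightarrow\quad c>\ga/2.
\]
On $M_\vep$, by contrast, the inclusion fails for all $c<\ga$. We do not decide whether it holds on all of $\cM$ when $c=\ga$, nor whether \eqref{V} can be dropped from Theorem~\ref{t: main}.

No precise heat kernel estimates are available on $\cN$, so the proof of Theorem~\ref{t: main} works with the resolvent. If $\psi\geq0$ is a bump function and $\la>0$ is small, then the mass of $(\cL-\la)^{-1}\psi$ on a ball of radius $r$ is at least of order $\e^{c\la r}$. We show, by two different arguments of complex analysis, that each of the inclusions $\HH\subseteq\HR$ and $\HP\subseteq\HH$ contradicts this growth. The construction of $M_\vep$ borrows from Wei's study \cite{W} of enhanced dissipation by Weierstrass shear flows.

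\medskip

Section~\ref{s: prelim} collects preliminary estimates. Sections~\ref{s: non}, \ref{s: sixth} and \ref{s: DR} contain the three results above, in that order. The letter $C$ denotes a positive constant that may vary from line to line, and $\|\cdot\|_{p\to q}$ is the operator norm from $L^p$ to $L^q$.

\section{Preliminary estimates}\label{s: prelim}

\subsection{Notation and known facts}
Let $M\in\cN$ and write $B_r=B_r(o)$. We fix a nonnegative $\psi\in C_c^\infty(B_1)$ with integral $1$. By \eqref{C} and Cheeger's inequality, the bottom $b$ of the $L^2$ spectrum of $\cL$ is positive. By \eqref{V}, $M$ is stochastically complete \cite[Theorem~11.8]{Gr}, so $\int\cH_t\psi\wrt\mu=1$.

Negative powers are given by $\Gamma(\ga)\cL^{-\ga}=\int_0^\infty t^{\ga-1}\cH_t\wrt t$. If $0\leq\phi\in C_c^\infty(M)$, then $\cL^{-1/2}\phi\leq2\|\phi\|_\infty+\cL^{-1}\phi$, which is bounded by the maximum principle. By duality $\cL^{-1/2}$ maps $L^1$ to $L^1_{\mathrm{loc}}$, so $\cR f$ is a well-defined distribution for $f\in L^1$.

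For $\ga>0$ there is a function $F_\ga$, with $|F_\ga(s)|\leq Cs^{-\ga}\e^{-1/(Cs)}$, such that $\int_0^\infty F_\ga(s)\e^{-sz}\wrt s/s=z^\ga\e^{-\sqrt z}$ for $\Re z\geq0$ \cite[Lemma~3.2]{MMVV}. Hence
\begin{equation}\label{f: sub}
t^{2\ga}\cL^\ga\cP_t=\int_0^\infty F_\ga(s)\,\cH_{st^2}\frac{\wrt s}{s},\qquad
\|\cL^\ga\cP_t\|_{1\to1}\leq Ct^{-2\ga}.
\end{equation}
Each $\cP_t$ is an average of the $\cH_s$ against a probability measure. Thus $|f|\leq\cP_*f\leq\cH_*f$ almost everywhere, and $\HH\subseteq\HP$. These are Banach spaces with norms $\|\cH_*f\|_1$ and $\|\cP_*f\|_1$.

For $M\in\cM$ we use the following facts, from \cite[Theorem~2.10, Propositions~2.7 and~3.1]{MMVV} and \cite[Theorem~3.1]{MaMV}.
\begin{enumerate}[label=(\alph*)]
\item $\HR=\fX^{1/2}$.
\item $f\in\fX^\ga$ if and only if $f$ and $\cL^{-\ga}f$ are in $\frh^1$, with equivalence of the corresponding norms. The spaces $\fX^\ga$ decrease strictly with $\ga$, and $\cL^\ga\psi\in\fX^\ga$.
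\item $\frh^1=\{f\in L^1:\sup_{0<t\leq1}|\cH_tf|\in L^1\}$, and $\{\cH_t\}$ is a bounded $C_0$ semigroup on $\frh^1$.
\end{enumerate}

\subsection{Time derivatives of the heat semigroup}

\begin{lemma}\label{l: der}
Assume \eqref{V}. There are $A,C_0\geq1$, depending only on $\beta$, such that the following hold for all $t>0$ and all $\phi\in L^2(M)$ supported in $B_1$:
\begin{enumerate}
\item $\|\cL^k\cH_t\phi\|_{L^1(M\setminus B_r)}\leq2\,k!\,(2/t)^k\e^{-r}\|\phi\|_2$ for integers $k\geq0$ and $r\geq A(1+t)$;
\item $\|\cL^k\cH_t\phi\|_1\leq C_0^k\,(k/t+\sqrt{k/t})^k\|\phi\|_2$ for integers $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Davies--Gaffney estimate in complex time \cite{CS} gives
\[
\|\cH_z\phi\|_{L^2(M\setminus B_\rho)}\leq\exp\bigl(-(\rho-1)^2\Re(1/(4z))\bigr)\|\phi\|_2\qquad(\Re z>0,\ \rho>1).
\]
On the circle $|z-t|=t/2$ we have $\Re(1/z)\geq2/(3t)$. Let $A=24(\beta+1)$. For $\rho\geq A(1+t)$ the exponential is at most $\e^{-\rho^2/(24t)}\leq\e^{-(\beta+1)\rho}$. By Schwarz's inequality and \eqref{V}, the $L^1$ norm of $\cH_z\phi$ on $B_{\rho+1}\setminus B_\rho$ is at most $\e^{-\rho}\|\phi\|_2$. Summing over $\rho=r,r+1,\dots$ and using Cauchy's formula, we get (i).

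For $1<p<2$, the operator $\cH_z$ is a contraction on $L^p$ when $|\arg z|\leq\arcsin(2/\sqrt{pp'})$ \cite{LP}. Cauchy's formula on $|z-t|=t/\sqrt{p'}$ gives $\|\cL^k\cH_t\|_{p\to p}\leq(k\sqrt{p'}/t)^k$. Choose $p'=2(1+t/k)$ and $r=A(1+t)$. Then $\mu(B_r)^{1/p'}\leq\e^{\beta Ak/2}$ and $\|\phi\|_p\leq\e^{\beta/2}\|\phi\|_2$. H\"older's inequality on $B_r$, together with (i), proves (ii).
\end{proof}

The rate $t^{-1/2}$ in the next statement is familiar from random walks; see \cite{Du}.

\begin{corollary}\label{c: der}
Let $M\in\cM$ and $\tau>0$. Then $\cH_\tau$ is bounded from $L^1$ to $\frh^1$, and $\|\cL^k\cH_t\|_{1\to1}\leq C_{k,\tau}\,t^{-k/2}$ for all integers $k\geq1$ and all $t\geq2\tau$.
\end{corollary}

\begin{proof}
Here \eqref{V} holds uniformly in $o$, balls of a fixed radius have comparable volumes, and the heat kernel satisfies $h_\tau(x,y)\leq C\e^{-d(x,y)^2/C}$ \cite[Section~2.1]{MVe}. Partition $M$ according to a maximal $1$-separated set. For $f\in L^1$ this gives $\cH_\tau f=\sum_i\phi_i$, where each $\phi_i$ is supported in a unit ball and $\sum_i\|\phi_i\|_2\leq C\|f\|_1$. The $\phi_i$ are multiples of global $\frh^1$-atoms, and Lemma~\ref{l: der}~(ii) applies to each of them.
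\end{proof}

\section{Noninclusions for the class $\cN$}\label{s: non}

\subsection{Negative powers of the Laplacian on the heat Hardy space}
The continuation argument in the next proof is of a kind used in local spectral theory; compare \cite[Section~3.1]{LN}.

\begin{proposition}\label{p: neg}
Let $M\in\cN$ and $\ga>0$. There is $f\in\HH(M)\cap L^2(M)$ such that $\cL^{-\ga}f\notin L^1(M)$.
\end{proposition}

\begin{proof}
Let $Y=\HH\cap L^2$, with norm $\|f\|_Y=\|\cH_*f\|_1+\|f\|_2$, and suppose that the statement is false. Since $\cL^{-\ga}$ is bounded on $L^2$, the closed graph theorem gives $\|\cL^{-\ga}f\|_1\leq C\|f\|_Y$. In this proof, resolvents are taken on $L^2$.

\emph{Step 1: an interpolation inequality.} Let $f\in Y$ be in the $L^2$ domain of $\cL$, with $\cL f\in L^1$. By \eqref{f: sub}, we can fix $s$, independent of $f$, such that
\[
\|\cP_sf\|_1=\|\cL^\ga\cP_s\cL^{-\ga}f\|_1\leq\tfrac14\|f\|_Y.
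\]
Choose $K>0$ such that the subordinating measure of $\cP_s$ gives mass at most $1/8$ to $(K,\infty)$. Since $\|f-\cH_tf\|_1\leq\min\{2\|f\|_1,t\|\cL f\|_1\}$, we have $\|f-\cP_sf\|_1\leq\frac14\|f\|_1+K\|\cL f\|_1$. Therefore
\begin{equation}\label{f: interp}
\|f\|_1\leq\tfrac12\|f\|_Y+K\|\cL f\|_1.
\end{equation}

\emph{Step 2: an a priori estimate.} Put $\delta=\min\{b/2,1/(4K)\}$ and $\Omega=\{z:\Re z>0,\ |z|<\delta\}$. Suppose that $z\in\Omega$, $g\in Y$, and that $f=(\cL-z)^{-1}g$ is integrable. From
\begin{equation}\label{f: duh}
\cH_tf=\e^{-tz}f-\int_0^t\e^{-(t-s)z}\,\cH_s(\cL-z)f\wrt s
\end{equation}
we get $\cH_*f\leq|f|+\cH_*g/\Re z$. Also $\|f\|_2\leq(2/b)\|g\|_2\leq\|g\|_2/\Re z$. Thus $f\in Y$. By \eqref{f: interp} and the identity $\cL f=zf+g$,
\[
\|f\|_Y\leq\|f\|_1+\frac{\|g\|_Y}{\Re z}\leq\frac34\|f\|_Y+\Bigl(K+\frac1{\Re z}\Bigr)\|g\|_Y.
\]
Hence $\|f\|_Y\leq5\|g\|_Y/\Re z$.

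\emph{Step 3: continuation.} Let $g=\cL^2\psi$. Since $\cH_*g\leq|g|+\int_0^\infty|\cL^3\cH_t\psi|\wrt t$, contractivity for $t\leq1$ and Lemma~\ref{l: der}~(ii) for $t\geq1$ show that $g\in Y$. Define
\[
E=\{z\in\Omega:(\cL-z)^{-n}g\in L^1\ \text{for all }n\geq1\}.
\]
If $z\in E$, then Step 2 and induction give $\|(\cL-z)^{-n}g\|_Y\leq(5/\Re z)^n\|g\|_Y$. For $|w-z|<\Re z/5$, the $L^2$ expansion
\[
(\cL-w)^{-n}g=\sum_{k\geq0}\binom{n+k-1}{k}(w-z)^k(\cL-z)^{-n-k}g
\]
therefore converges in $L^1$. The radius $\Re z/5$ is locally bounded below on $\Omega$, so $E$ is both open and closed in $\Omega$.

\emph{Step 4: $E$ is nonempty.} For large $T$, let $z=T^{-1}+iT^{-1/4}\in\Omega$ and $\zeta=z\e^{-Tz}$, so that $|\zeta|\geq T^{-1/4}/\e$. We have $\|\cL\cH_T\|_{2\to2}\leq1/T$. Lemma~\ref{l: der}~(ii) with $t=kT$ gives $\|(\cL\cH_T)^kg\|_1\leq(2C_0/\sqrt T)^k\|g\|_2$ for $k\geq1$. Hence, for $T$ large enough,
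\[
(\zeta-\cL\cH_T)^{-n}g=\sum_{k\geq0}\binom{n+k-1}{k}\zeta^{-n-k}(\cL\cH_T)^kg
\]
converges in $L^1\cap L^2$ for every $n$. Moreover $\zeta-\cL\cH_T=(\cL-z)\cK$, where
\[
\cK=-\cH_T+z\int_0^T\e^{-(T-s)z}\cH_s\wrt s
\]
is bounded on $L^1$. So $(\cL-z)^{-n}g=\cK^n(\zeta-\cL\cH_T)^{-n}g\in L^1$, that is, $z\in E$.

We conclude that $E=\Omega$. But for $0<\la<\delta$,
\[
(\cL-\la)^{-1}g=(\cL+\la)\psi+\la^2\int_0^\infty\e^{\la t}\cH_t\psi\wrt t,
\]
and the last term is nonnegative with infinite integral. This is a contradiction.
\end{proof}

\subsection{Comparison of the two maximal operators}
The next proof adapts the idea behind the cyclicity of the peripheral spectrum of positive semigroups \cite[Chapter~C-III]{N}: on the phase of an approximate eigenfunction with imaginary eigenvalue, the semigroup acts almost as a rotation.

\begin{lemma}\label{l: rot}
If $\HH(M)=\HP(M)$, then
\begin{equation}\label{f: sect}
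\sup_{\Re z>0}\|z(z+\cL)^{-1}\|_{1\to1}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in L^1$, $a>0$ and $f=a^2\cL\cP_ag$. By \eqref{f: sub},
\[
\|\cP_*f\|_1\leq\|f\|_1+a^2\int_0^\infty\|\cL^{3/2}\cP_{a+s}g\|_1\wrt s\leq C\|g\|_1.
\]
The hypothesis and the open mapping theorem then give
\begin{equation}\label{f: max}
\|\cH_*(a^2\cL\cP_ag)\|_1\leq C\|g\|_1\qquad\forall g\in L^1\quad\forall a>0.
\end{equation}

Suppose that \eqref{f: sect} fails. Then there are $z_n$, with $\Re z_n>0$, and $g_n$, with $\|g_n\|_1=1$, such that $\|(z_n+\cL)g_n\|_1\leq\la_n/n$, where $\la_n=|z_n|$. After conjugation we may assume $\Im z_n\geq0$. Contractivity of $\{\cH_t\}$ forces $\Re z_n\leq\la_n/n$, so $\|(\cL+i\la_n)g_n\|_1\leq3\la_n/n$. Set $S^n_t=\cH_{t/\la_n}$. By \eqref{f: duh},
\[
\|S^n_tg_n-\e^{it}g_n\|_1\leq3t/n.
\]

Write $g_n=w_n\omega_n$, where $w_n=|g_n|$ and $\omega_n$ takes values in the unit circle $\BT$. For fixed $t>0$, the measure $\wrt\pi_n=h_{t/\la_n}(x,y)w_n(y)\wrt\mu(x)\wrt\mu(y)$ has mass at most $1$, and
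\[
\int|\omega_n(y)-\e^{it}\omega_n(x)|^2\wrt\pi_n\leq2-2\Re\int\e^{-it}\,\overline{\omega_n}\,S^n_tg_n\wrt\mu\leq6t/n.
\]
So $\|S^n_t(w_n\Phi(\omega_n))-\Phi(\e^{it}\omega_n)S^n_tw_n\|_1\to0$ for every Lipschitz function $\Phi$ on $\BT$. The choice $\Phi(\omega)=\omega$ shows that $\|S^n_tw_n-w_n\|_1\to0$. Consequently
\begin{equation}\label{f: rot}
\|S^n_t(w_n\Phi(\omega_n))-w_n\Phi(\e^{it}\omega_n)\|_1\to0\qquad\forall t>0.
\end{equation}

For $\tau>0$ define a convolution operator on $\BT$ by
\[
K_\tau\Phi(\omega)=\int_0^\infty F_1(s)\,\Phi(\e^{i\tau s}\omega)\frac{\wrt s}{s}.
\]
Let $f_n=a_n^2\cL\cP_{a_n}(w_n\Phi(\omega_n))$, with $a_n^2=\tau/\la_n$. By \eqref{f: sub}, \eqref{f: rot} and dominated convergence, $\|S^n_tf_n-w_n(K_\tau\Phi)(\e^{it}\omega_n)\|_1\to0$ for each $t>0$. Take the maximum of the moduli over $t=2\pi l/m$, $1\leq l\leq m$. Letting $n\to\infty$ and then $m\to\infty$, and using the continuity of $K_\tau\Phi$ and \eqref{f: max}, we obtain
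\[
\|K_\tau\Phi\|_\infty\leq\liminf_n\|\cH_*f_n\|_1\leq C\liminf_n\int w_n|\Phi(\omega_n)|\wrt\mu.
\]
The left-hand side does not change when $\Phi$ is rotated. Averaging over rotations and using Fatou's lemma gives $\|K_\tau\Phi\|_\infty\leq C\|\Phi\|_{L^1(\BT)}$, uniformly in $\tau$. So the kernels of the $K_\tau$ are bounded in $L^\infty(\BT)$, hence in $L^2(\BT)$. But their Fourier coefficients have modulus $|k\tau|\e^{-\sqrt{|k\tau|/2}}$, $k\in\mathbb Z$, and the $\ell^2$ norm of this sequence tends to infinity as $\tau\to0$.
\end{proof}

\begin{proposition}\label{p: nonsect}
If $M\in\cN$, then \eqref{f: sect} is false.
\end{proposition}

\begin{proof}
Assume \eqref{f: sect}. By the Neumann series, there is $\theta\in(0,\pi/2)$ such that $\|z(\cL-z)^{-1}\|_{1\to1}\leq C$ for $\theta\leq|\arg z|\leq\pi$. For $r\geq1$ consider
\[
\Psi_r(z)=z\int_{B_r}(\cL-z)^{-1}\psi\wrt\mu,
\]
which is holomorphic off $[b,\infty)$. Here we use the $L^2$ resolvent. By analytic continuation from the negative axis, it agrees on $\psi$ with the $L^1$ resolvent for $|\arg z|\geq\theta$.

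Let $\Sigma=\{|\arg z|\leq\theta,\ |z|\leq b/2\}$. On the two straight sides of $\Sigma$ we have $|\Psi_r|\leq C$. On the arc, $|\Psi_r|\leq C\e^{\beta r/2}$ by Schwarz's inequality and \eqref{V}. Choose $1<\sigma<\pi/(2\theta)$, so that $\Re z^\sigma\geq\cos(\sigma\theta)|z|^\sigma$ on $\Sigma$. For a suitable $K$ independent of $r$, the function $\Psi_r(z)\e^{-Krz^\sigma}$ is bounded by $C$ on $\partial\Sigma$, hence on $\Sigma$. Thus
\[
\Psi_r(\la)\leq C\e^{Kr\la^\sigma}\qquad(0<\la<b/2).
\]
On the other hand, Lemma~\ref{l: der}~(i) shows that $\int_{B_r}\cH_t\psi\wrt\mu\geq1/2$ if $r$ is large and $t\leq r/(2A)$. Therefore
\[
\Psi_r(\la)=\la\int_0^\infty\e^{\la t}\int_{B_r}\cH_t\psi\wrt\mu\wrt t\geq\tfrac12\bigl(\e^{\la r/(2A)}-1\bigr).
\]
Letting $r\to\infty$ gives $\la/(2A)\leq K\la^\sigma$, which is false for small $\la$.
\end{proof}

\subsection{The three spaces are distinct}

\begin{theorem}\label{t: main}
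Let $M\in\cN$. Then $\HH(M)$ is properly contained in $\HP(M)$ and is not contained in $\HR(M)$. In particular, $\HR(M)$, $\HH(M)$ and $\HP(M)$ are pairwise distinct.
\end{theorem}

\begin{proof}
The inclusion $\HH\subseteq\HP$ is proper by Lemma~\ref{l: rot} and Proposition~\ref{p: nonsect}.

Take $f$ as in Proposition~\ref{p: neg} with $\ga=1/2$, and let $u=\cL^{-1/2}f\in W^{1,2}(M)$. Suppose that $|\nabla u|\in L^1$. For $\vep>0$ the function $(|u|-\vep)_+$ is then in $W^{1,1}(M)$. Since $M$ is complete, \eqref{C} extends to $W^{1,1}(M)$ by density. So $\|(|u|-\vep)_+\|_1\leq C\||\nabla u|\|_1$. Letting $\vep\to0$ gives $u\in L^1$, against the choice of $f$. Hence $f$ lies in $\HH$ and in $\HP$, but not in $\HR$.
\end{proof}

The estimates of Section~\ref{s: prelim} also extend \cite[Theorem~4.8]{MMVV} from Damek--Ricci spaces to the whole of $\cM$.

\begin{proposition}
If $M\in\cM$ and $\ga>0$, then $\fX^\ga(M)\not\subseteq H^1_{\cP,2\ga}(M)$. In particular, $\HR(M)\neq H^1_{\cP,1}(M)$.
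\end{proposition}

\begin{proof}
Let $r\geq2A$ and $v_r(s)=\int_{B_r}\cH_s\psi\wrt\mu\in[0,1]$. Applying Lemma~\ref{l: der}~(i) to $\cL\psi$ and integrating in time gives $1-v_r(s)\leq Cs\e^{-r}$ for $s\leq r/(2A)$. The spectral gap gives $v_r(s)\leq C\e^{\beta r/2-bs}$. Hence $1-v_r(s)\leq Cs/r$ and $v_r(s)\leq Cr/s$ for all $s>0$. Put $f=\cL^\ga\psi\in\fX^\ga$ and
\[
I_r(t)=\int_{B_r}t^{2\ga}\cP_tf\wrt\mu=\int_0^\infty F_\ga(s)\,v_r(st^2)\frac{\wrt s}{s}.
\]
Since $\int_0^\infty F_\ga\wrt s/s=0$, we have $\int\cP_tf\wrt\mu=0$ and, for fixed $0<\delta<\min\{1,\ga\}$,
\[
|I_r(t\sqrt r)|\leq C\min\{t,1/t\}^{2\delta}.
\]
If $f\in H^1_{\cP,2\ga}$, then $\sup_t|I_r(t)|\leq\int_{M\setminus B_r}\cP_*^{2\ga}f\wrt\mu\to0$ as $r\to\infty$. So $\int_0^\infty I_r(t)\wrt t/t\to0$ by dominated convergence. But this integral equals $\Gamma(2\ga)$, by the spectral theorem.
\end{proof}

\section{An inclusion that depends on the manifold}\label{s: sixth}

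\subsection{Two criteria}

\begin{proposition}\label{p: no}
Suppose that $M\in\cM$ carries a smooth real function $\rho$ with bounded gradient and $\cL\rho=-1$. Then $\cL\psi\notin\HH(M)$. Hence neither $\fX^1(M)$ nor $\HR(M)$ is contained in $\HH(M)$.
\end{proposition}

\begin{proof}
Let $X_t$ be the diffusion generated by $-\cL$, with initial density $\psi$. By It\^o's formula, $\rho(X_t)-\rho(X_0)-t$ is a martingale with quadratic variation at most $Ct$. By Chebyshev's inequality there is $K\geq1$ such that
\[
\int_{E_t}\cH_t\psi\wrt\mu\geq\tfrac34\quad\forall t\geq1,\qquad\text{where }E_t=\{|\rho-t|\leq K\sqrt t\}.
\]
For $t_j=(2Kj)^2$, $j\geq1$, the sets $E_{t_j}$ are pairwise disjoint. Therefore
\[
\tfrac12\leq\int_{E_{t_j}}(\cH_{t_j}\psi-\cH_{t_{j+1}}\psi)\wrt\mu\leq(t_{j+1}-t_j)\int_{E_{t_j}}\cH_*(\cL\psi)\wrt\mu.
\]
Since $\sum_j(t_{j+1}-t_j)^{-1}=\infty$, the function $\cH_*(\cL\psi)$ is not integrable. The last assertion follows from (a) and (b).
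\end{proof}

\begin{proposition}\label{p: yes}
Let $M\in\cM$ and $0<\theta\leq1$, and suppose that $\|\cL\cH_t\|_{1\to1}\leq Ct^{-\theta}$ for large $t$. Then $\fX^\ga(M)\subseteq H^1_{\cH,c}(M)$ whenever $\ga>0$ and $c<\theta(\ga+1)-1$.
\end{proposition}

\begin{proof}
We have $\|\cL^\sigma\cH_t\|_{1\to1}\leq C_\sigma t^{-\theta\sigma}$ for $t\geq1$ and $\sigma>0$. For integer $\sigma$ this follows from the semigroup law and Corollary~\ref{c: der}, and in general from the moment inequality \cite[Proposition~6.6.4]{Haa}.

Let $f\in\fX^\ga$ and $g=\cL^{-\ga}f\in L^1$. By (b) and (c), $\sup_{t\leq1}|\cH_tf|\in L^1$. Moreover
\[
\sup_{t\geq1}t^c|\cH_tf|\leq|\cH_1f|+\int_1^\infty\bigl(|c|\,t^{c-1}|\cL^\ga\cH_tg|+t^c|\cL^{\ga+1}\cH_tg|\bigr)\wrt t.
\]
This is integrable on $M$ because $c<\theta(\ga+1)-1\leq\theta\ga$.
\end{proof}

By Corollary~\ref{c: der}, the value $\theta=1/2$ is always admissible. So the inclusion $\fX^\ga\subseteq H^1_{\cH,c}$ for $c<(\ga-1)/2$, which is sharp on Damek--Ricci spaces \cite[Theorem~4.5]{MMVV}, holds throughout $\cM$. We now construct manifolds on which every $\theta<1$ is admissible.

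\subsection{A perturbation of $\BR\times\BH^d$}
Fix $d\geq2$ and $0<\vep\leq1/4$, and set
\[
a(y)=1+\vep\sum_{l\geq1}l^{-2}\cos(2^{-l}y)\in[\tfrac12,\tfrac32],\qquad y\in\BR.
\]
Let $M_\vep$ be $\BR\times\BH^d$ with the metric
\[
a(y)^d\wrt y^2+a(y)^{-1}g_{\BH^d}.
\]
As $\vep\to0$, this metric tends to the product metric uniformly, with all derivatives. It is bi-Lipschitz equivalent to the product metric, so it is complete, has spectral gap, and its unit balls have volume bounded below. Its curvature is bounded, so its injectivity radius is positive \cite[Theorem~4.7]{CGT}. Thus $M_\vep\in\cM$. The Riemannian measure is the product measure, and
\[
\cL=\cD+a(y)\cL',\qquad\cD=-\partial_y\,a^{-d}\,\partial_y,
\]
where $\cL'$ is the nonnegative Laplacian of $\BH^d$.

For $\xi\in\BR$ let $\cD_\xi=\cD+i\xi a$. Put $\nu(\xi)=|\xi|\log^{-4}(1/|\xi|)$ if $0<|\xi|\leq1/4$, and $\nu(\xi)=0$ otherwise. In this subsection constants may depend on $\vep$.

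\begin{lemma}\label{l: shear}
For all $t>0$ and $\xi\in\BR$,
\[
\|\cD_\xi\e^{-t\cD_\xi}\|_{L^1(\BR)\to L^1(\BR)}\leq C\,(t^{-1}+|\xi|)\,\e^{-t\nu(\xi)/C}.
\]
\end{lemma}

\begin{proof}
Let $4^{-j-1}<|\xi|\leq4^{-j}$, with $j\geq1$. We claim that, for $\tau\in\BR$ and $u\in W^{2,2}(\BR)$ with $\|u\|_2=1$,
\begin{equation}\label{f: res}
\delta:=\|(\cD_\xi-i\tau)u\|_2\geq|\xi|/(Cj^4).
\end{equation}
We may assume that $\delta\leq|\xi|$. The real and imaginary parts of $\langle(\cD_\xi-i\tau)u,u\rangle$ give $\|u'\|_2\leq C\sqrt\delta$ and $|\tau|\leq3|\xi|$. Pairing instead with $\cos(2^{-j}y)u$ and taking imaginary parts, we get
\[
\Bigl|\int_\BR(\xi a-\tau)\cos(2^{-j}y)\,|u|^2\wrt y\Bigr|\leq\delta+C2^{-j}\sqrt\delta.
\]
Expand $(\xi a-\tau)\cos(2^{-j}y)$ in cosines. The constant term is $\xi\vep/(2j^2)$. All other frequencies are at least $2^{-j-1}$, and the moduli of their coefficients add up to at most $C|\xi|$. So the nonconstant part equals $G'$, where $\|G\|_\infty\leq C|\xi|2^j\leq C2^{-j}$. Integration by parts gives $|\int G'|u|^2\wrt y|\leq C2^{-j}\sqrt\delta$. Altogether $|\xi|\vep/(2j^2)\leq C\sqrt{|\xi|\delta}$, which proves \eqref{f: res}.

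By \cite[Theorem~1.3]{W}, an $m$-accretive operator $T$ on a Hilbert space with $\|(T-i\tau)u\|\geq\kappa\|u\|$ for all real $\tau$ and all $u$ in its domain satisfies $\|\e^{-tT}\|\leq\e^{\pi/2-\kappa t}$. Hence $\|\e^{-t\cD_\xi}\|_{2\to2}\leq C\e^{-t\nu(\xi)/C}$ for all $\xi$.

By the Feynman--Kac formula, the kernel of $\e^{-t\cD_\xi}$ is dominated by that of $\e^{-t\cD}$. The latter is at most $Ct^{-1/2}\e^{-|y-y'|^2/(Ct)}$ by Aronson's estimate \cite[Chapter~3]{Da}. Factoring $\e^{-t\cD_\xi}$ in three equal steps $L^1\to L^2\to L^2\to L^\infty$, we see that its kernel is also bounded by $Ct^{-1/2}\e^{-t\nu(\xi)/C}$. The geometric mean of the two bounds yields
\begin{equation}\label{f: L1}
\|\e^{-t\cD_\xi}\|_{1\to1}\leq C\e^{-t\nu(\xi)/C}.
\end{equation}

Finally, $\|\e^{-z\cD}\|_{1\to1}\leq C$ for $|\arg z|\leq\pi/4$ \cite[Theorem~3.4.8]{Da}. The perturbation series gives $\|\e^{-z\cD_\xi}\|_{1\to1}\leq C\e^{C|z\xi|}$ in the same sector. By Cauchy's formula, $\|\cD_\xi\e^{-s\cD_\xi}\|_{1\to1}\leq C/s$ for $s\leq1/|\xi|$. Take $s=\min\{t/2,1/|\xi|\}$ and apply \eqref{f: L1} at time $t-s$.
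\end{proof}

\begin{proposition}\label{p: log}
On $M_\vep$ one has $\|\cL\cH_t\|_{1\to1}\leq Ct^{-1}(\log t)^8$ for $t\geq4$.
\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/4,3]$. Given $t\geq4$, define operators on $L^1(\BH^d)$ by
\[
\cK(\xi)=\frac1{2\pi}\int_0^\infty\chi(s/t)\,\e^{i\xi s}\,\e^{-s\cL'}\wrt s.
\]
Corollary~\ref{c: der} on $\BH^d$ and four integrations by parts give
\[
\|\cK(\xi)\|_{1\to1}\leq Ct\,(1+\sqrt t\,|\xi|)^{-4}.
\]
By Fourier inversion, $\e^{-s\cL'}=\int_\BR\e^{-i\xi s}\cK(\xi)\wrt\xi$ for $s\in[t/4,3t]$.

Let $Y_s$ be the diffusion on $\BR$ generated by $-\cD$, and let $\alpha_\tau=\int_0^\tau a(Y_s)\wrt s$. If $t/2\leq\tau\leq2t$, then $\alpha_\tau\in[t/4,3t]$. For test functions $u$ and $v$, the spectral theorem for $\cL'$ and the Feynman--Kac formula give
\[
\cH_\tau(u\otimes v)(y,x)=\mathbb E_y\bigl[u(Y_\tau)\,\e^{-\alpha_\tau\cL'}v(x)\bigr]=\int_\BR\e^{-\tau\cD_\xi}u(y)\,\cK(\xi)v(x)\wrt\xi.
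\]
Differentiate at $\tau=t$. Operator norms on $L^1$ multiply under tensor products, so Lemma~\ref{l: shear} gives
\[
\|\cL\cH_t\|_{1\to1}\leq Ct\int_\BR(t^{-1}+|\xi|)\,\e^{-t\nu(\xi)/C}(1+\sqrt t\,|\xi|)^{-4}\wrt\xi.
\]
The regions $|\xi|\leq1/t$ and $|\xi|>1/4$ contribute at most $C/t$. Elsewhere $\nu(\xi)\geq|\xi|\log^{-4}t$, and the contribution is at most
\[
Ct\int_0^\infty\xi\,\e^{-t\xi/(C\log^4t)}\wrt\xi\leq Ct^{-1}(\log t)^8.\qedhere
\]
\end{proof}

\begin{theorem}\label{t: sixth}
The following hold.
\begin{enumerate}
\item If $M$ is a symmetric space of the noncompact type, of any rank, or $M=\BR\times\BH^d$, then neither of $\HR(M)$ and $\HH(M)$ contains the other.
\item $\HR(M_\vep)\subsetneq\HH(M_\vep)\subsetneq\HP(M_\vep)$. Moreover, $\fX^\ga(M_\vep)\subsetneq H^1_{\cH,c}(M_\vep)$ whenever $\ga>0$ and $c<\ga$.
\end{enumerate}
\end{theorem}

\begin{proof}
In Iwasawa coordinates $x=n\exp(H)\cdot o$, the map $x\mapsto H\in\mathfrak a$ is Lipschitz. On functions of $H$, the operator $-\cL$ acts as $\Delta_{\mathfrak a}-2\partial_\varrho$, where $\varrho\neq0$ is the half sum of the positive roots, counted with multiplicity. So $\rho=-\langle\varrho,H\rangle/(2|\varrho|^2)$ satisfies the assumptions of Proposition~\ref{p: no}. On $\BR\times\BH^d$ use the corresponding function on $\BH^d$. Together with Theorem~\ref{t: main}, this proves (i).

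For (ii), choose $\max\{c,0\}<\ga'<\ga$. Propositions~\ref{p: yes} and~\ref{p: log}, with $\theta$ close to $1$, and (b) give $\fX^\ga\subsetneq\fX^{\ga'}\subseteq H^1_{\cH,c}$. The first assertion follows from the case $\ga=1/2$, $c=0$, together with (a) and Theorem~\ref{t: main}.
\end{proof}

\section{A sharp inclusion on Damek--Ricci spaces}\label{s: DR}

\subsection{Comparison with a one-dimensional semigroup}
Let $S=NA$ be a Damek--Ricci space, and let $Q$ be the homogeneous dimension of $N$. We recall some formulae from \cite{ADY}, using coordinates $(X,Z,a)$ with $a=\e^{-s}$. The Riemannian measure is the left Haar measure $\e^{Qs}\wrt X\wrt Z\wrt s$. The field $\partial_s$ is left invariant. On functions of $s$ alone, $\cL$ agrees with
\[
\cL_0=-\partial_s^2-Q\partial_s.
\]
The distance $r$ from the identity satisfies
\begin{equation}\label{f: dist}
2\cosh r=q\e^s+|X|^2/2+\e^{-s},\qquad q=(1+|X|^2/4)^2+|Z|^2.
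\end{equation}
For $r\geq1$, the radial density of $\mu$ is comparable to $\e^{Qr}$ and the radial part of $\cL$ is $-\partial_r^2-(Q+O(\e^{-r}))\partial_r$; the error term obeys the same bound after differentiation. Finally, $\cH_tf=f*h_t$ with $h_t$ radial.

We let $\cL_0$ act on all functions on $S$ and put $\cG_t=\e^{-t\cL_0}$. After multiplication of functions by $\e^{Qs}$, the operator $\cL_0$ becomes the Fourier multiplier in $s$ with symbol
\[
\ell(\xi)=\xi^2+iQ\xi=i\xi(Q-i\xi).
\]
In particular $\cG_t$ is a contraction on $L^1(S)$.

\begin{lemma}\label{l: vert}
There is $\eta>0$ such that the following hold:
\begin{enumerate}
\item $\|\cH_{t+T}-\cG_t\cH_T\|_{1\to1}\leq C\e^{-\eta T}$ for $t\geq0$ and $T\geq1$;
\item $\|u\|_1\leq C\|\cG_\tau u\|_1+C_m\tau^{m/2}\|\cL_0^mu\|_1$ for $\tau>0$, integers $m\geq1$ and $u$ in the $L^1$ domain of $\cL_0^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
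Since $q\geq1+|X|^2/2$, formula \eqref{f: dist} and its first two derivatives in $s$ give
\[
r\geq s,\qquad\partial_sr=1+O(\e^{-s}),\qquad\partial_s^2r=O(\e^{-s})\qquad(s\geq1),
\]
uniformly in $X$ and $Z$. By the chain rule, there is $s_0$ such that every smooth radial function $k$ satisfies $|(\cL-\cL_0)k|\leq C\e^{-s}(|\partial_sk|+|\partial_s^2k|)$ for $s\geq s_0$. Let $\kappa=\min\{1,Q/2\}$. Then, on all of $S$,
\[
|(\cL-\cL_0)h_t|\leq C\e^{-\kappa s}\bigl(|\partial_sh_t|+|\partial_s^2h_t|+|\cL h_t|\bigr).
\]
If $D$ is $\partial_s$, $\partial_s^2$ or $\cL$, then $Dh_t=h_{t-1}*Dh_1$ for $t>1$, and $Dh_1$ has Gaussian decay \cite[Chapter~IX]{VSC}. The function $\e^{-\kappa s}$ is a character of $S$, so the norm of $L^1(\e^{-\kappa s}\mu)$ is submultiplicative under convolution. It is also an eigenfunction of $\cL$ with eigenvalue $\eta=\kappa(Q-\kappa)>0$, so $\int h_t\,\e^{-\kappa s}\wrt\mu=\e^{-\eta t}$. Hence $\|(\cL-\cL_0)\cH_t\|_{1\to1}\leq C\e^{-\eta t}$ for $t\geq1$. Now (i) follows from Duhamel's formula
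\[
\cH_{t+T}-\cG_t\cH_T=\int_0^t\cG_{t-\sigma}(\cL_0-\cL)\cH_{\sigma+T}\wrt\sigma.
\]

For (ii), take $\chi\in C_c^\infty(\BR)$ equal to $1$ near $0$. Write $1=m_1\e^{-\tau\ell}+m_2\,\ell^m$, where
\[
m_1(\xi)=\chi(\sqrt\tau\xi)\,\e^{\tau\xi^2}\e^{i\tau Q\xi},\qquad
m_2(\xi)=\frac{1-\chi(\sqrt\tau\xi)}{(i\xi)^m}\,(Q-i\xi)^{-m}.
\]
By dilation and translation, $m_1$ and $m_2$ are Fourier transforms of functions with $L^1(\BR)$ norms at most $C$ and $C_m\tau^{m/2}$, respectively.
\end{proof}

\subsection{The exact range}

\begin{theorem}\label{t: DR}
Let $\ga>0$ and $c\in\BR$. Then $H^1_{\cH,c}(S)\subseteq\fX^\ga(S)$ if and only if $c>\ga/2$.
\end{theorem}

\begin{proof}
Fix a nonnegative $\varphi\in C_c^\infty(2,8)$ with $\sum_{j\in\mathbb Z}\varphi(2^{-j}t)=1$ for $t>0$.

\emph{Sufficiency.} Let $c>\ga/2$ and $\|\cH^c_*f\|_1\leq1$. Then $f\in\frh^1$ by (c), and $\|\cH_tf\|_1\leq\langle t\rangle^{-c}$. For $T\geq2$ put
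\[
\cA_T=\int_2^8t^{\ga-1}\varphi(t)\,\cH_{Tt-1}\wrt t,\qquad
\cB_T=\int_2^8t^{\ga-1}\varphi(t)\,\cG_{T(t-1)}\wrt t.
\]
Lemma~\ref{l: vert}~(i) gives $\|\cA_T-\cB_T\cH_{T-1}\|_{1\to1}\leq C\e^{-\eta T}$. Integration by parts gives $\|\cL_0^m\cB_T\|_{1\to1}\leq C_mT^{-m}$ for $m\geq0$. Choose $\ga/(2c)<\theta<1$, and apply Lemma~\ref{l: vert}~(ii) to $u=\cB_T\cH_{T-1}f$ with $\tau=T^{2\theta}$. Since $\cG_\tau$ commutes with $\cB_T$, another use of Lemma~\ref{l: vert}~(i) yields, for $m$ large,
\[
\|\cA_Tf\|_1\leq C\|\cH_{\tau+T-1}f\|_1+C_mT^{-(1-\theta)m}+C\e^{-\eta T}\leq CT^{-2c\theta}.
\]
Now
\[
\Gamma(\ga)\cL^{-\ga}f=\int_0^8t^{\ga-1}\sum_{j\leq0}\varphi(2^{-j}t)\,\cH_tf\wrt t+\cH_1\sum_{j\geq1}2^{j\ga}\cA_{2^j}f.
\]
The first term is in $\frh^1$ by (c). The series converges in $L^1$ because $2c\theta>\ga$, so the second term is in $\frh^1$ by Corollary~\ref{c: der}. By (b), $f\in\fX^\ga$.

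\emph{Necessity.} The spaces $H^1_{\cH,c}$ decrease with $c$, so it suffices to exclude $c=\ga/2$. In that case the inclusion and the closed graph theorem would give
\begin{equation}\label{f: end}
\|\cL^{-\ga}f\|_1\leq C\|\cH_*^{\ga/2}f\|_1\qquad\forall f\in H^1_{\cH,\ga/2}(S).
\end{equation}
Fix integers $J\geq1$ and $k>2\ga+2$. For $1\leq j\leq J$ and $R\geq1$ let $\ell_j=\ell(2^{-j})$ and
\[
e_{j,R}=R^{-1}\varphi(r/R)\,\e^{(i2^{-j}-Q)r},\qquad u_{j,R}=\ell_j^{-k}\cL^ke_{j,R},\qquad f_R=\sum_{j=1}^J\ell_j^\ga u_{j,R}.
\]
The modulus of $e_{j,R}$ does not depend on $j$, and $\|e_{j,R}\|_1\leq C$. The form of the radial part of $\cL$ shows that $\|\cL^m(\cL-\ell_j)e_{j,R}\|_1\to0$ as $R\to\infty$, for every $m\geq0$. Hence $u_{j,R}-e_{j,R}$ and $(\cL-\ell_j)u_{j,R}$ tend to $0$ in $L^1$. By \eqref{f: duh}, for each fixed $T$,
\[
\lim_{R\to\infty}\Bigl\|\sup_{t\leq T}|\cH_tu_{j,R}-\e^{-t\ell_j}e_{j,R}|\Bigr\|_1=0.
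\]
For large times, Corollary~\ref{c: der} gives $\|\cH_tu_{j,R}\|_1+\|\cL\cH_tu_{j,R}\|_1\leq C_Jt^{-k/2}$. So the quantities
\[
\Bigl\|\sup_{t\geq T}t^{\ga/2}|\cH_tu_{j,R}|\Bigr\|_1\leq\int_T^\infty t^{\ga/2}\|\cL\cH_tu_{j,R}\|_1\wrt t
\quad\text{and}\quad
\int_T^\infty t^{\ga-1}\|\cH_tu_{j,R}\|_1\wrt t
\]
tend to $0$ as $T\to\infty$, uniformly in $R$.

We draw two conclusions. First, since $|\ell_j|\leq C2^{-j}$ and $\Re\ell_j=4^{-j}$,
\[
\limsup_{R\to\infty}\|\cH_*^{\ga/2}f_R\|_1\leq C\sup_{t>0}\,\langle t\rangle^{\ga/2}\sum_{j\geq1}2^{-j\ga}\e^{-4^{-j}t}\leq C,
\]
with $C$ independent of $J$. Second, $\|\cL^{-\ga}f_R-\sum_je_{j,R}\|_1\to0$. The function $\sum_{j=1}^J\e^{i2^{-j}r}$ is periodic in $r$, so
\[
\liminf_{R\to\infty}\|\cL^{-\ga}f_R\|_1\geq C^{-1}\int_0^{2\pi}\Bigl|\sum_{j=0}^{J-1}\e^{i2^jx}\Bigr|\wrt x\geq C^{-1}\sqrt J,
\]
because the $L^1$ and $L^2$ norms of a lacunary sum are comparable. For large $J$ this contradicts \eqref{f: end}.
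\end{proof}

\end{document}
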